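# Sharp sampling thresholds for functional inference on the mean intraday correlation curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two prices are observed at frequency $n$ on each of $T$ days. Guo, Jiang and Liu proved an $L^2$ central limit theorem for the mean spot-correlation curve when $T\asymp n^c$ with $c<1$ and jumps have finite activity. Under their hypotheses we obtain the same limit in the supremum norm, using an estimator with a fixed block length and no truncation. We then allow jumps of any index $\beta<2$, and drift and leverage of mean-square Hölder order $\gamma\in[0,1/2]$. The $L^2$ limit holds for all $T=o(n^{2\theta})$, where $\theta=\min(1/2+\gamma,\,1-\beta/2)$, so the range extends up to $T=o(n^2)$. We determine the exact minimax rates in both norms and show that our growth conditions cannot be weakened uniformly over the model.

## 1. Introduction

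Let $\rho_i(t)$, $t\in[0,1]$, be the spot correlation of two log-prices on day $i$. The target is $r(t)=E\rho_i(t)$. The benchmark is the unobservable average $\bar\rho=T^{-1}\sum_{i\le T}\rho_i$.

**Previous results.** To our knowledge, the best result for $r$ is Theorem 3.4 of Guo, Jiang and Liu [GJL]. Their estimator is within $o_P(T^{-1/2})$ of $\bar\rho$ in $L^2[0,1]$, and is therefore asymptotically Gaussian there. They assume:

- finite-activity jumps in prices, volatilities and correlation;
- exponential moments for the drift, volatility and price-jump intensity;
- a stationary covariance state with mixing coefficients $O(h^{-q})$, $q>3$;
- $T\asymp n^c$ with $0<c<1$.

They average truncated sample correlations over blocks of $k_n$ returns. Their bias bounds require both $\sqrt T/k_n\to0$ and $\sqrt Tk_n/n\to0$, which forces $T=o(n)$.

Related limit theorems concern other targets. Andersen, Su, Todorov and Zhang [ASTZ] treat mean volatility. Christensen, Hounyo and Liu [CHL] form a correlation from mean covariances, which in general differs from $r$. As described in [GJL], Andersen, Tan, Tan, Todorov and Zhang obtain a supremum-norm limit for a normalized pattern in a multiplicative model.

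**What is new.**

1. Under the hypotheses of [GJL], we prove the limit theorem in the supremum norm (Theorem 2(c)).
2. We prove the $L^2$ limit for all $T=o(n^{2\theta})$ (Theorem 2(a)). Infinite-variation jumps are allowed, $q>1$ suffices, and volatility need not be stationary or mixing. If returns and correlations are jointly mixing, we also get uniform confidence bands, up to $T=o(n^2/\log^2n)$ when $\theta=1$.
3. We prove matching lower bounds with no logarithmic gaps (Theorem 3). They show that passing $T=o(n)$ uniformly requires an assumption beyond those of [GJL].

The main step is Proposition 5. It bounds the conditional bias of a correlation statistic computed from a fixed number of returns, even when the spot covariance matrix is singular.

**Sources of ideas.** The statistic is that of Olkin and Pratt [OP]. Fixed-length blocks were used by Mykland and Zhang [MZ], and bounded correlation statistics by Hansen and Luo [HL]. The bias proof combines the backward-equation method for weak errors [TT] with the classical cancellation for even test functions [JP].

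Analogous phase transitions for independent curves with additive errors are due to Cai and Yuan [CY] and to Berger, Hermann and Holzmann [BHH], who found the intermediate supremum-norm term. The exponent $1-\beta/2$ goes back to Jacod and Reiß [JR]. Y. Liu [L] showed that jumps reacting to the price can imitate Gaussian variance exactly, and our jump lower bound uses that mechanism.

## 2. Setting and results

We write $\|\cdot\|_p$ for $L^p(\Omega)$ norms and $|\cdot|_2$, $|\cdot|_\infty$ for norms of functions on $[0,1]$.

### The model

Day $i$ has a filtration $(\mathcal F^i_t)_{t\in[0,1]}$ satisfying the usual conditions, with $\mathcal F^i_1\subset\mathcal F^{i+1}_0$. Suppressing $i$, the log-price $Z=(X,Y)$ and its spot covariance $c$ satisfy

$$Z_t=Z_0+\int_0^ta_s\,ds+M_t+\int_0^t\!\!\int_Bx\,\tilde\mu(ds,dx)+\int_0^t\!\!\int_{B^c}x\,\mu(ds,dx),$$

$$c_t=c_0+\int_0^tb_s\,ds+N_t .$$

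Here $M$ is a continuous local martingale with $d\langle M\rangle_t=c_t\,dt$. The jump measure $\mu$ has compensator $F_t(dx)\,dt$, and $\tilde\mu$ is its compensated version. The process $N$ is a square-integrable martingale that may jump, also together with $Z$.

The predictable brackets of the entries of $N$ sum to $\int v_t\,dt$. The leverage $\lambda_t$ is the array of densities $d\langle N,M\rangle_t/dt$. All coefficients are progressively measurable, and $\rho_i(t)=c^{12}_t/(c^{11}_tc^{22}_t)^{1/2}$.

Fix $\beta\in[0,2)$, $\gamma\in[0,1/2]$, $q>1$ and $K\ge1$. If $\beta\le1$, then $B=\varnothing$. If $\beta>1$, then $B$ may be either the unit ball or $\mathbb R^2$. Put

$$A_t=\int_B|x|^\beta F_t(dx)+\int_{B^c}(1\wedge|x|^\beta)F_t(dx),$$

$$H_t=1+|a_t|^2+|b_t|+v_t+|\lambda_t|+A_t,\qquad \phi_t=(a_t,\lambda_t).$$

The class $\mathcal P$ consists of the models satisfying the following conditions.

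- **(A1)** On every day, $c_t^{11},c_t^{22}\ge1/K$ and $\|H_t\|_4\le K$ for all $t$.
- **(A2)** On every day, $\|\phi_t-\phi_s\|_2\le2K|t-s|^\gamma$ for all $s\ne t$.
- **(A3)** The sequence $(\rho_i)$ is strictly stationary, with strong mixing coefficients $\alpha(h)\le Kh^{-q}$.

For $q>2$, let $\mathcal P^+$ be the subclass in which the mixing bound holds for the pairs $(\rho_i,Z^i-Z^i_0)$. Set

$$\theta=\min\{\tfrac12+\gamma,\ 1-\tfrac\beta2\}.$$

When $\gamma=0$, (A2) follows from (A1). Section 5 shows that every model of [GJL] lies in $\mathcal P$ with $\beta=\gamma=0$. We have $\theta=1$ when price jumps have finite activity and $a,\lambda$ have the mean-square regularity of Brownian motion. This includes the simulation design of [GJL], where $a=\lambda=0$.

The data are the $nT$ within-day returns $Z^i_{\ell/n}-Z^i_{(\ell-1)/n}$. As in [GJL], they are synchronous and free of noise.

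### The estimator

Fix an integer $k\ge30$; we have not optimized this constant. Define

$$\Psi(z)=z\,{}_2F_1\!\left(\tfrac12,\tfrac12;\tfrac{k-1}2;1-z^2\right),\qquad g(x,y)=\Psi\!\left(\frac{x\cdot y}{|x||y|}\right),\quad x,y\in\mathbb R^k,$$

with $g=0$ if $x=0$ or $y=0$. Olkin and Pratt [OP] proved that

$$Eg(x,y)=\rho \tag{1}$$

when the $k$ pairs $(x_\ell,y_\ell)$ are i.i.d. centered normal with positive variances and correlation $\rho$. For $\rho=\pm1$ this is immediate from $\Psi(\pm1)=\pm1$.

Let $\kappa_l=(l-1)k/n$ for $1\le l\le\lfloor n/k\rfloor$. Let $\hat\rho_{il}$ be $g$ evaluated at the $k$ returns following time $\kappa_l$ on day $i$.

Divide $[0,1]$ into $m\le n/(4k)$ equal intervals $I_j$. Each contains at least $n/(2km)$ of the points $\kappa_l$. Write $\operatorname{Av}_j$ for the average over $i\le T$ and $\kappa_l\in I_j$, and set

$$\hat r(t)=\operatorname{Av}_j(\hat\rho),\qquad t\in I_j .$$

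### Results

Unless stated otherwise, the positive constants $C$ and $\epsilon$ depend only on $k,\beta,\gamma,q,K$.

**Theorem 1.** Let $T\ge1$ and $1\le m\le n/(4k)$. On $\mathcal P$,

$$E|\hat r-\bar\rho|_2\le C\Big\{n^{-\theta}+\frac1m+\frac1{\sqrt T}\Big(\sqrt{\frac mn}+m^{-\epsilon}\Big)\Big\}.$$

On $\mathcal P^+$,

$$E|\hat r-\bar\rho|_\infty\le C\Big\{n^{-\theta}+\frac1m+\frac1{\sqrt T}\Big(\sqrt{\frac{m\log n}n}+\sqrt{\frac m{n^{\theta+\epsilon}}}+m^{-\epsilon}+T^{-\epsilon}\Big)\Big\}.$$

Let $\mathbb G$ be the centered Gaussian process with covariance $\sum_{h\in\mathbb Z}\operatorname{Cov}(\rho_0(s),\rho_h(t))$, computed on the two-sided stationary extension. This is the limit in [GJL].

**Theorem 2.** Let $n,T\to\infty$.

**(a)** Suppose $T=o(n^{2\theta})$, and take $m=\lceil\sqrt T\log(n/\sqrt T)\rceil$. Then $\sup_{\mathcal P}\sqrt T\,E|\hat r-\bar\rho|_2\to0$. For each model in $\mathcal P$,
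$$\sqrt T(\hat r-r)\Rightarrow\mathbb G\quad\text{in }L^2[0,1].$$

**(b)** Suppose $T=o\big(n^{2\theta}\wedge(n/\log n)^2\big)$, and take $m=\lceil\sqrt T\log\{n/(\sqrt T\log n)\}\rceil$. Then $\sup_{\mathcal P^+}\sqrt T\,E|\hat r-\bar\rho|_\infty\to0$. For each model in $\mathcal P^+$, $\mathbb G$ has continuous paths and
$$\sqrt T(\hat r-r)\Rightarrow\mathbb G\quad\text{in }\ell^\infty[0,1].$$

**(c)** With $m$ as in (b), the weak convergence in (b) also holds under Assumptions 2.1–2.6 of [GJL], with their $q\ge3$, whenever $T=O(n^c)$ for some $c<1$. No mixing of the returns is needed.

**Theorem 3.** Let $K$ exceed a suitable absolute constant. For all $n\ge4k$ and $T\ge1$, with infima over all estimators,

$$\inf_{\tilde r}\sup_{\mathcal P}E|\tilde r-r|_2\asymp T^{-1/2}+n^{-\theta},$$

$$\inf_{\tilde r}\sup_{\mathcal P^+}E|\tilde r-r|_\infty\asymp T^{-1/2}+n^{-\theta}+\Big(\frac{\log n}{nT}\Big)^{1/3}.$$

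Both rates are attained by $\hat r$, with $m$ depending only on $n,T,k$.

Moreover, as $n,T\to\infty$, an estimator with $\sup_{\mathcal P}\sqrt T\,E|\tilde r-\bar\rho|_2\to0$ exists if and only if the growth condition of Theorem 2(a) holds. The same is true for $\mathcal P^+$, $|\cdot|_\infty$ and the condition of Theorem 2(b).

Necessity here concerns uniform validity over the class, not each individual model.

**Corollary 4 (uniform bands).** In Theorem 2(b), suppose $\mathbb G$ is not identically zero. Let $T'\to\infty$ with $T'/T\to0$. Compute $\hat r^{(l)}$, with the same $m$, on each of $\lfloor T/T'\rfloor$ consecutive batches of $T'$ days. For $p\in(0,1)$, let $\hat z_p$ be the empirical $p$-quantile of the values $\sqrt{T'}\,|\hat r^{(l)}-\hat r|_\infty$. Then

$$P\big(|\hat r(t)-r(t)|\le\hat z_p/\sqrt T\ \text{ for all }t\in[0,1]\big)\to p .$$

## 3. The bias of one block

Fix a day and a block starting at $s$. In this section time is rescaled: a subscript $t\in[0,k]$ on $c$, $\rho$, a coefficient or the filtration refers to time $s+t/n$. Write $E_t,P_t$ for conditioning on $\mathcal F_t$. Put $\delta=n^{\beta/2-1}\in[1/n,1]$ and

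$$\Lambda=\Big(E_0\int_0^kH_t^3\,dt\Big)^{1/3}\ge1,\qquad \Gamma_\iota=\Big(E_0\int_0^k|\phi_t-\iota\phi_0|^2dt\Big)^{1/2},\quad\iota\in\{0,1\}.$$

**Proposition 5.** Under (A1), for both values of $\iota$, the block statistic satisfies

$$|E_0\hat\rho-\rho_0|\le C\delta\Lambda(\Lambda+H_0)+Cn^{-1/2}\Gamma_\iota . \tag{2}$$

Under (A1) and (A2), $\|E_0\hat\rho-\rho_0\|_2\le Cn^{-\theta}$.

*Proof.* The last assertion follows from (2), since $\|\Lambda\|_4+\|H_0\|_4\le C$ and $\|\Gamma_1\|_2\le Cn^{-\gamma}$. We prove (2).

**Step 1: the kernel.** By Euler's integral for ${}_2F_1$,

$$\Psi(z)=E\frac z{\sqrt{\vartheta+(1-\vartheta)z^2}},\qquad\vartheta\sim\mathrm{Beta}\big(\tfrac{k-2}2,\tfrac12\big).$$

Thus $|\Psi|\le1$ on $[-1,1]$. The integrand equals $(1-\vartheta)^{-1/2}f\big(z\sqrt{(1-\vartheta)/\vartheta}\big)$, where $f(w)=w/\sqrt{1+w^2}$. For $1\le j\le5$ its $j$th derivative is at most $C\vartheta^{-j/2}$, which is integrable. Hence $\Psi\in C^5$.

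Let $\chi:\mathbb R^k\to[0,1]$ be smooth and radial, equal to zero near the origin and to one outside the unit ball. Put $g_R(x,y)=g(x,y)\chi(Rx)\chi(Ry)$. Then $g_R\in C_b^5$ is even, $|g_R|\le1$, and $g_R\to g$ pointwise as $R\to\infty$. Since $g$ is homogeneous of degree zero in each of $x$ and $y$,

$$|\partial^\nu g_R(x,y)|\le C\{1+(|x|\wedge|y|)^{-5}\},\qquad|\nu|\le5, \tag{3}$$

uniformly in $R$. No constant below depends on $R$.

**Step 2: Itô's formula.** Let $\bar M_t=\sqrt n(M_{s+t/n}-M_s)$ and $\bar N_t=N_{s+t/n}-N_s$. Then

$$c_t-c_0=n^{-1}\int_0^tb_u\,du+\bar N_t,\qquad d\langle\bar N,\bar M\rangle_t=n^{-1/2}\lambda_t\,dt,$$

and the brackets of the entries of $\bar N$ sum to $n^{-1}\int v_t\,dt$. Let $\xi_t\in(\mathbb R^2)^k$ have $\ell$th component

$$\sqrt n\,\big(Z_{s+(t\wedge\ell)/n}-Z_{s+(t\wedge(\ell-1))/n}\big).$$

Denote the components of $\xi_k$ by $(x_\ell,y_\ell)$. By scale invariance, $\hat\rho=g(\xi_k)$.

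For $f\in C_b^2$, let $f(t,\cdot)$ be the convolution of $f$ with the centered Gaussian law whose $k$ components are independent, the $\ell$th having covariance $\min\{1,(\ell-t)^+\}c_0$. For $t\in(\ell-1,\ell)$, gradients and jumps below act on the $\ell$th component. We have $\partial_tf+\frac12c_0:\nabla^2f=0$, also when $c_0$ is singular. So $f(t,\xi_t)$ has drift

$$\mathcal L_tf=n^{-1/2}a_t\cdot\nabla f+\tfrac12(c_t-c_0):\nabla^2f+\mathcal J_tf, \tag{4}$$

where

$$\mathcal J_tf=\frac1n\int\big[f(t,\xi_t+\sqrt nx)-f(t,\xi_t)-1_B(x)\sqrt n\,x\cdot\nabla f\big]F_t(dx).$$

Let $[f]_t$ bound the derivatives of $f(t,\cdot)$ of orders $0,1,2$ at all points that differ from $\xi_t$ only in the $\ell$th component. With $w=\sqrt n|x|$, the last integrand is at most $C[f]_t(w\wedge w^2)$ on $B$, and at most $C[f]_t(1\wedge w)$ off $B$. The choice of $B$ therefore gives

$$|\mathcal J_tf|\le C[f]_t\,\delta A_t,\qquad|\mathcal L_tf|\le C[f]_t\,e_t,\qquad e_t:=\frac{|a_t|}{\sqrt n}+|c_t-c_0|+\delta A_t. \tag{5}$$

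Similarly, $1\wedge w^2\le1\wedge w^\beta$. So the purely discontinuous martingale part of $f(t,\xi_t)$ has predictable bracket density at most $C[f]_t^2\delta A_t$.

**Step 3: small denominators.** Put $\pi_\ell=\delta E_\ell\int_0^kH_t\,dt$, and let $0<\eta\le1$. Apply Step 2 on $[\ell-1,\ell]$, with $c_{\ell-1}$ in place of $c_0$, to $f=\exp(-x_\ell^2/\eta^2)$. Its Gaussian mean is at most $C\eta$ by (A1), and $[f]_t\le C\eta^{-2}$. Cauchy–Schwarz and the martingale isometry give

$$P_{\ell-1}(|x_\ell|\le\eta)\le C\eta+C\eta^{-2}\big(\pi_{\ell-1}^{1/2}+\pi_{\ell-1}\big).$$

The same holds for $y_\ell$. The right side is at most $C\eta$ when $\pi_{\ell-1}\le\delta^{1/2}$ and $\eta\ge\delta^{1/12}$.

Consider two groups of indices, $\{1,\dots,12\}$ and $\{13,\dots,24\}$. For group $j$, let $\mathfrak m_j$ be the smaller of the Euclidean norms of $(x_\ell)$ and $(y_\ell)$ over the group. Let $G_j$ be the event that $\pi_{\ell-1}\le\delta^{1/2}$ throughout the group. Conditioning twelve times gives

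$$P_{12(j-1)}\big(G_j\cap\{\mathfrak m_j\le\eta\}\big)\le C\eta^{12},\qquad\delta^{1/12}\le\eta\le1. \tag{6}$$

Define

$$\Omega_j=G_j\cap\{\mathfrak m_j>\delta^{1/12}\},\qquad W_j=1+1_{\Omega_j}\mathfrak m_j^{-5},$$

$$\Omega_*=\Omega_1\cap\Omega_2,\qquad W=W_1\wedge W_2 .$$

Then $1\le W\le1+\delta^{-5/12}$, and $W=1$ off $\Omega_*$. Integrating (6) against $\eta^{-11}d\eta$ shows that $E_0W_1^2\le C$ and $E_{12}W_2^2\le C$. Since $W_1$ is $\mathcal F_{12}$-measurable, and by (6) and Markov's inequality,

$$E_0W^4\le E_0[W_1^2W_2^2]\le C,\qquad P_0(\Omega_*^c)\le C\delta+\delta^{-1}\sum_{\ell<24}E_0\pi_\ell^2\le C\delta\Lambda^2. \tag{7}$$

Using two groups separates the weight from the increments of $\bar N$:

$$\begin{aligned}E_0[W|\bar N_t|^2]&\le2E_0[W_2|\bar N_{t\wedge12}|^2]+2E_0[W_1|\bar N_t-\bar N_{t\wedge12}|^2]\\&\le\frac CnE_0\Big[W_1\int_0^kH_u\,du\Big]\le\frac{C\Lambda}n .\end{aligned} \tag{8}$$

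Here both terms were conditioned on $\mathcal F_{12}$.

Let $\mathcal E=\int_0^ke_t\,dt$. Hölder's inequality and (7) give $E_0[W\int_0^k H^2]\le C\Lambda^2$ and $E_0[W^2\int_0^k H]\le C\Lambda$. Together with (8), these imply

$$E_0[W\mathcal E^2]\le C\delta\Lambda^2,\qquad E_0[W\mathcal E]\le C\delta^{1/2}\Lambda. \tag{9}$$

**Step 4: stopping and parity.** Let $u(t,z)=g_R(t,z)$, in the notation of Step 2.

For $t\le24$, all spatial derivatives of $u$ up to order five are bounded by $C$ everywhere. Indeed, the last six Gaussian components are still present. Their $X$-coordinates have a bounded density on $\mathbb R^6$, as do their $Y$-coordinates. Since $|\cdot|^{-5}$ is locally integrable on $\mathbb R^6$, (3) gives the bound.

For $t>24$, on $\Omega_*$, (3) bounds these derivatives by $CW$ at every point whose first 24 components agree with those of $\xi_{24}$.

Let $\tau=k$ on $\Omega_*$ and $\tau=24$ otherwise. This is a stopping time because $\Omega_*\in\mathcal F_{24}$. For $|\nu|\le3$, Step 2 applied to $\partial^\nu g_R$ gives

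$$U_t^\nu:=\partial^\nu u(t\wedge\tau,\xi_{t\wedge\tau})=U_0^\nu+D_t^\nu+L_t^{\nu,c}+L_t^{\nu,d},$$

where $D^\nu$ is the drift and $L^{\nu,c},L^{\nu,d}$ are the continuous and purely discontinuous martingale parts. They satisfy

$$|U_t^\nu|\le CW,\qquad|D_t^\nu|\le CW\mathcal E,\qquad E_0|L_t^{\nu,d}|^2\le C\delta\Lambda. \tag{10}$$

Both martingales are square integrable, since $W$ is bounded and $\mathcal E\in L^2$.

The function $u(0,\cdot)$ is even, so $U_0^\nu=0$ for odd $|\nu|$. For such $\nu$, (9) and (10) yield $|E_0U_t^\nu|\le C\delta^{1/2}\Lambda$. Write $\phi_t=(\phi_t-\iota\phi_0)+\iota\phi_0$, and use $|\phi_0|\le H_0$ and $n^{-1}\le\delta$. We obtain

$$n^{-1/2}\int_0^k|E_0[\phi_tU_t^\nu]|\,dt\le Cn^{-1/2}\Gamma_\iota+C\delta\Lambda H_0,\qquad|\nu|\in\{1,3\}. \tag{11}$$

**Step 5: the bias.** On $\Omega_*$ we have $U_k^0=g_R(\xi_k)$. Hence, by (7),

$$|E_0g_R(\xi_k)-u(0,0)|\le C\delta\Lambda^2+\Big|E_0\int_0^\tau\mathcal L_tu\,dt\Big|.$$

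The jump term of (4) contributes at most $C\delta E_0[W\int_0^k H]\le C\delta\Lambda$.

Express the other two terms through the stopped processes $U^\nu$, and extend their integrals from $[0,\tau]$ to $[0,k]$. This changes them only off $\Omega_*$, where $W=1$. The cost is at most $CE_0[1_{\Omega_*^c}\mathcal E]\le C\delta\Lambda^2$, by (7) and (9). The term containing $a$ is then bounded by (11).

It remains to bound $E_0[(c_t-c_0)U_t^\nu]$ for $|\nu|=2$. The part containing $b$ is at most $C\Lambda/n$, and $E_0[\bar N_tU_0^\nu]=0$. By Cauchy–Schwarz and (8)–(10),

$$|E_0[\bar N_tD_t^\nu]|\le C\big(E_0[W|\bar N_t|^2]\,E_0[W\mathcal E^2]\big)^{1/2}\le C\delta\Lambda^2,\qquad|E_0[\bar N_tL_t^{\nu,d}]|\le C\delta\Lambda .$$

Finally, $E_0[\bar N_tL_t^{\nu,c}]=E_0\langle\bar N,L^{\nu,c}\rangle_t$. Each entry is a finite sum of terms

$$n^{-1/2}E_0\int_{(\ell-1,\ell)\cap[0,t\wedge\tau]}\lambda'_w\,U_w^{\nu'}\,dw,$$

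where $\lambda'$ is an entry of $\lambda$ and $|\nu'|=3$. Removing $\tau$ from the domain costs at most $Cn^{-1/2}P_0(\Omega_*^c)^{1/2}\Lambda\le C\delta\Lambda^2$. Then (11) applies again.

Thus $|E_0g_R(\xi_k)-u(0,0)|$ is bounded by the right side of (2). Let $R\to\infty$. By bounded convergence and (1), the two terms converge to $E_0\hat\rho$ and $\rho_0$. ∎

## 4. The latent curves

We return to the original time scale and use three standard facts; see [HH].

- **Davydov's inequality.** If $\alpha$ is the mixing coefficient between $U$ and $V$, and $1/p+1/p'<1$, then $|\operatorname{Cov}(U,V)|\le C\alpha^{1-1/p-1/p'}\|U\|_p\|V\|_{p'}$. Infinite exponents are allowed.
- **Rosenthal's inequality.** Martingale differences $Q_i$ satisfy $E(\sum Q_i)^4\le CE(\sum E[Q_i^2\mid\text{past}])^2+C\sum EQ_i^4$.
- **Ibragimov's theorem.** A bounded stationary real sequence with summable mixing coefficients satisfies the central limit theorem, with a possibly degenerate limit.

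Let $S_T=\sqrt T(\bar\rho-r)$ and $\omega_T(\Delta)=\sup_{|t-s|\le\Delta}|S_T(t)-S_T(s)|$.

**Lemma 6.** Assume (A1) and (A3).

(i) We have $|r(t)-r(s)|\le C|t-s|$, $ES_T(t)^2\le C$ and $E|S_T(t)-S_T(s)|^2\le C|t-s|^{1-1/q}$. Moreover, $S_T\Rightarrow\mathbb G$ in $L^2[0,1]$.

(ii) If $q>2$, then $E\omega_T(\Delta)\le C(\Delta^{1/8}+T^{-1/8})$ and $E|S_T|_\infty\le C$. Moreover, $S_T\Rightarrow\mathbb G$ in $\ell^\infty[0,1]$, and $\mathbb G$ is continuous.

*Proof.* The correlation map has bounded first and second derivatives on the convex set of positive semidefinite matrices with diagonal entries at least $1/K$. By Itô's formula, $\rho_i$ is therefore a martingale plus a process whose variation is dominated by $C(|b|\,dt+d[N])$. Also,

$$|\rho_i(w)-\rho_i(s)|\le C\Big(1\wedge\int_s^w|b|\Big)+C|N_w-N_s|.$$

Put $O_i=\sup_{s\le w\le t}|\rho_i(w)-\rho_i(s)|\le2$ and $\Delta=t-s$. Doob's inequality and $(1\wedge x)^2\le x$ give

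$$\big|E[\rho_i(t)-\rho_i(s)\mid\mathcal F_s^i]\big|+E[O_i^2\mid\mathcal F_s^i]\le CE\Big[\int_s^tH_w\,dw\,\Big|\,\mathcal F_s^i\Big]. \tag{12}$$

The right side has $L^4$ norm at most $C\Delta$. In particular, $r$ is Lipschitz.

(i) Let $D_i$ be $\rho_i(t)-\rho_i(s)$ minus its mean. Then $|\operatorname{Cov}(D_i,D_{i+h})|\le C(\Delta\wedge h^{-q})$, and summing over $h$ gives the increment bound. The bound on $ES_T(t)^2$ follows from $\sum\alpha(h)<\infty$.

Consequently, the expected squared $L^2$ distance from $S_T$ to the step functions on $m$ equal intervals is at most $Cm^{-(1-1/q)}$. So $(S_T)$ is tight in $L^2$. Ibragimov's theorem, applied to linear functionals, identifies the limit.

(ii) Let $\mathcal H_i=\sigma(\rho_1,\dots,\rho_i)$, $P_i=E[D_i\mid\mathcal H_{i-1}]$ and $Q_i=D_i-P_i$. By (12) and Rosenthal's inequality,

$$E\Big|T^{-1/2}\sum_iQ_i\Big|^4\le C(\Delta^2+\Delta/T). \tag{13}$$

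We also have $\|P_i\|_4\le C\Delta$, $\|D_i\|_4\le C\Delta^{1/4}$ and $E[P_iP_{i+h}]=\operatorname{Cov}(P_i,D_{i+h})$. Since $\sum\alpha(h)^{1/2}<\infty$, Davydov's inequality gives

$$E\Big|T^{-1/2}\sum_iP_i\Big|^2\le C\Delta^{5/4}.$$

Hence the largest absolute increment of $S_T$ over the $2^j$ dyadic intervals of level $j$ has expectation at most $C(2^{-j/8}+T^{-1/4})$.

Stop at level $J=\lceil2\log_2T\rceil$. On a cell $[s,t]$ of length $\Delta=2^{-J}$,

$$\sup_{s\le w\le t}|S_T(w)-S_T(s)|\le T^{-1/2}\sum_iO_i+C\sqrt T\Delta .$$

By (12), the differences $O_i-E[O_i\mid\mathcal H_{i-1}]$ also satisfy (13), and $\|E[O_i\mid\mathcal H_{i-1}]\|_8\le C\Delta^{1/2}$. The expected maximum over all cells is thus at most

$$C\big(\Delta^{1/4}+T^{-1/4}+\sqrt T\Delta^{3/8}\big)\le CT^{-1/4}.$$

Dyadic chaining now gives $E\omega_T(2^{-j})\le C\{2^{-j/8}+(J+1)T^{-1/4}\}$ for $j\le J$. By monotonicity, this implies the stated bound for every $\Delta$. Taking $\Delta=1$ bounds $E|S_T|_\infty$.

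The modulus bound gives asymptotic equicontinuity, and Ibragimov's theorem gives finite-dimensional convergence. Together they prove weak convergence to a continuous limit [VW, Section 1.5]. ∎

## 5. Proofs of the upper bounds and limit theorems

### Proof of Theorem 1

Put $e_{il}=\hat\rho_{il}-\rho_i(\kappa_l)$. For $t\in I_j$,

$$\hat r(t)-\bar\rho(t)=\operatorname{Av}_j(e)+\operatorname{Av}_j\big(\bar\rho(\kappa_l)-\bar\rho(t)\big).$$

By Lemma 6, the last term has expected $L^2$ norm at most $C/m+CT^{-1/2}m^{-\epsilon}$. If $q>2$, its expected supremum is at most $C/m+CT^{-1/2}(m^{-1/8}+T^{-1/8})$.

Let $\mathcal G_{il}\subset\mathcal F^i_{\kappa_l}$ be generated by the pairs $(\rho,Z-Z_0)$ on earlier days and on day $i$ up to time $\kappa_l$. Write

$$e_{il}=d_{il}+p_{il},\qquad p_{il}=E[e_{il}\mid\mathcal G_{il}].$$

Proposition 5 and the tower property give $\|p_{il}\|_2\le Cn^{-\theta}$.

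In chronological order, the $d_{il}$ are martingale differences bounded by 4. Each $\operatorname{Av}_j$ has at least $nT/(2km)$ terms. Orthogonality and the Azuma–Hoeffding inequality give

$$\|\operatorname{Av}_j(d)\|_2\le C\sqrt{\frac m{nT}},\qquad E\max_j|\operatorname{Av}_j(d)|\le C\sqrt{\frac{m\log n}{nT}} .$$

This proves the $L^2$ bound.

For the supremum bound it remains to treat $\max_j|\operatorname{Av}_j(p)|$. Fix $j$, and let $\bar p_i,\bar e_i$ be the day-$i$ averages over $\kappa_l\in I_j$. For $h\ge1$,

$$\operatorname{Cov}(\bar p_i,\bar p_{i+h})=\operatorname{Cov}(\bar p_i,\bar e_{i+h}).$$

Here $\bar p_i$ depends on the pairs up to day $i$, and $\bar e_{i+h}$ is a bounded function of the pair on day $i+h$. On $\mathcal P^+$, Cauchy–Schwarz on the left and Davydov's inequality on the right bound this covariance by $C\min(n^{-2\theta},n^{-\theta}h^{-q/2})$.

Summing over $h$ gives $\operatorname{Var}(\operatorname{Av}_j(p))\le CT^{-1}n^{-2\theta(1-1/q)}$. Therefore

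$$E\max_j|\operatorname{Av}_j(p)|\le Cn^{-\theta}+C\big(mT^{-1}n^{-2\theta(1-1/q)}\big)^{1/2}.$$

Since $q>2$, we have $2\theta(1-1/q)>\theta$. This completes the proof. ∎

### Proof of Theorem 2

In (a), $m/\sqrt T\to\infty$ and $m/n\to0$. In (b), also $m\log n/n\to0$ and $m=O(n^\theta\log n)$. Both parts follow from Theorem 1 and Lemma 6.

For (c), constants may depend on the model. In [GJL], the volatilities $\sigma^X,\sigma^Y$ are bounded below, and $\sigma^X,\sigma^Y,\rho$ are Itô semimartingales with finite-activity jumps. Let $V_t$ be one plus the sum of their absolute drifts, squared diffusion coefficients and jump intensities. The assumptions there give the following.

- $V_t$ is bounded in $L^p$ for some $p>4$, and the volatility jump marks have eight moments.
- The drift $a_t$, the price-jump intensity and $\Sigma_t=1+\sigma^X_{t-}+\sigma^Y_{t-}$ are bounded in every $L^p$ with $p<\infty$.
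- The daily paths of $c$ are stationary, with mixing coefficients $O(h^{-3})$.

Every jump of $c$ satisfies $|\Delta c|\le C\Sigma^2(1+|\Delta\sigma^X|^2+|\Delta\sigma^Y|^2)$. Itô's formula and compensation of the jumps therefore give $|b|+v\le C\Sigma^4V$. Let $v^c\le v$ be the density of the continuous quadratic variation of $c$, summed over entries. The Kunita–Watanabe inequality gives a version of $\lambda$ with

$$|\lambda_t|^2\le C\operatorname{tr}(c_{t-})\,v_t^c\le C\Sigma_t^6V_t .$$

By Hölder's inequality, (A1) holds. So the model lies in $\mathcal P$ with $\beta=\gamma=0$, $q=3$ and some $K$.

Repeat the proof of Theorem 1 with $\mathcal G_{il}=\mathcal F^i_{\kappa_l}$. Only the bound on $\max_j|\operatorname{Av}_j(p)|$ used mixing of the returns. To replace it, apply (2) with $\iota=0$ to each block:

$$|\operatorname{Av}_j(p)|\le Cn^{-1}\operatorname{Av}_j\big(\Lambda(\Lambda+H_0)\big)+Cn^{-1/2}\big(\operatorname{Av}_j(\Gamma_0^2)\big)^{1/2}.$$

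The first average is bounded in $L^2$. So the first term has expected maximum at most $C\sqrt m/n\le Cn^{-1/2}$.

In the block notation of Section 3,

$$\Gamma_0^2\le E_0\int_0^k|a_t|^2dt+CE_0Q,\qquad Q=\int_0^k\operatorname{tr}(c_t)v_t^c\,dt .$$

The averages of the drift term are bounded in every $L^p$, so their expected maximum is at most $C_pm^{1/p}$.

The variable $Q$ is bounded in $L^4$. It is determined by that day's path of $c$, being an integral against its continuous quadratic variation. Write

$$\operatorname{Av}_j(E_0Q)=\operatorname{Av}_j(Q)-\operatorname{Av}_j(Q-E_0Q).$$

Both terms have variance at most $C/T$, the first by Davydov's inequality and the second by martingale orthogonality. Hence

$$E\max_j\operatorname{Av}_j(E_0Q)\le C\big(1+\sqrt{m/T}\big)\le C\sqrt{\log n}.$$

It follows that $E\max_j|\operatorname{Av}_j(p)|=O(n^{-1/2+\eta})$ for every $\eta>0$. This is $o(T^{-1/2})$ for small $\eta$, and Lemma 6(ii) finishes the proof. ∎

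### Proof of Corollary 4

The class $\mathcal P^+$ is invariant under shifts of the day index. Apply Theorem 1 to each batch, and note that $\sqrt{T'}E|\hat r-r|_\infty\to0$. Uniformly in $l$, the $l$th batch statistic is then within $o(1)$ in $L^1$ of $Y_l=\sqrt{T'}|\bar\rho^{(l)}-r|_\infty$, where $\bar\rho^{(l)}$ is the latent batch mean.

For bounded Lipschitz $f$, the average of the $f(Y_l)$ has mean tending to $Ef(|\mathbb G|_\infty)$ by Lemma 6. Its variance is $O(T'/T)$ by mixing. So the empirical law of the batch statistics converges weakly in probability to the law of $|\mathbb G|_\infty$.

The norm of a nonzero centered Gaussian element of $C[0,1]$ has a continuous distribution function that is strictly increasing on $[0,\infty)$; see [DLS, Section 11]. Thus $\hat z_p$ converges in probability to its $p$-quantile, and Theorem 2(b) gives the coverage. ∎

## 6. Proof of Theorem 3

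**Upper bounds.** Apply Theorem 1 and Lemma 6. For $L^2$, take $m=\lfloor\sqrt T\wedge n/(4k)\rfloor$. For the supremum norm, take

$$m=\big\lfloor\sqrt T\wedge n/(4k)\wedge(nT/\log n)^{1/3}\big\rfloor .$$

The stated rates follow from $n^{-1}\le n^{-\theta}$ and

$$\sqrt{m/(Tn^\theta)}\le T^{-1/4}n^{-\theta/2}\le T^{-1/2}+n^{-\theta}.$$

All models below have i.i.d. days, so they satisfy every mixing condition.

**The term $T^{-1/2}$.** Take unit variances, no drift and no jumps. At the start of each day, choose a constant correlation $\pm1/2$. Let the plus sign have probability $1/2$ in one model and $1/2+1/(4\sqrt T)$ in the other.

The mean curves differ by $1/(4\sqrt T)$. The Kullback–Leibler divergence is at most $1/4$, even if the signs are observed. Le Cam's two-point bound gives a risk of order at least $T^{-1/2}$.

**The term $n^{-\theta}$.** Let $X=U+U'$ and $Y=U-U'$, where $U'$ is a standard Brownian motion independent of $U$. If $U$ is a Brownian motion with variance $1+\varepsilon$, then $r\equiv\varepsilon/(2+\varepsilon)$.

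We construct two other processes $U$ whose sampled increments are i.i.d. $N(0,(1+\varepsilon)/n)$, but whose continuous martingale part is a standard Brownian motion. For them $r\equiv0$, while the data have exactly the same law as before. Every estimator then has maximal risk at least $\varepsilon/\{2(2+\varepsilon)\}$.

Both constructions are repeated independently on each sampling interval. Rescale the interval to $[0,1]$, and let $w$ be the correspondingly rescaled standard Brownian motion, with $w_0=0$.

*Drift construction.* At rescaled time $t$, give $U$ the drift $2n^{-\gamma}(1-t)w_t$. With $\eta=n^{-1/2-\gamma}$, the increment multiplied by $\sqrt n$ is

$$w_1+2\eta\int_0^1(1-t)w_t\,dt=\int_0^1\{1+\eta(1-t)^2\}\,dw_t .$$

This is $N(0,1+\varepsilon)$ with $\varepsilon=2\eta/3+\eta^2/5$.

The drift is Gaussian with bounded variance, and it vanishes at all sampling times. In original time,

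$$\|a_t-a_s\|_2\le Cn^{-\gamma}(1\wedge n|t-s|)^{1/2}\le C|t-s|^\gamma .$$

So (A1) and (A2) hold, and we obtain the lower bound $n^{-1/2-\gamma}$. For $\gamma=0$, both models also satisfy the assumptions of [GJL], with constants independent of $n$.

*Jump construction* (compare [L]). Let $\varepsilon=n^{\beta/2-1}/2$, and let $\varphi_v$ be the $N(0,v)$ density. Put

$$\psi=\varepsilon^{-1}\{\varphi_{1/2+\varepsilon}-(1-\varepsilon)\varphi_{1/2}\}.$$

This is a probability density, because $\varphi_{1/2+\varepsilon}/\varphi_{1/2}\ge(1+2\varepsilon)^{-1/2}\ge1-\varepsilon$. Its eighth moment is bounded uniformly in $\varepsilon\le1/2$. It dominates $\varphi_{1/2}$ in convex order, since $\psi-\varphi_{1/2}=\varepsilon^{-1}(\varphi_{1/2+\varepsilon}-\varphi_{1/2})$.

By Strassen's theorem [S], two integrable laws in convex order admit a martingale coupling. So we can generate a variable $D$ from $w_{1/2}$ and independent randomness, with

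$$w_{1/2}+D\sim\psi,\qquad E[D\mid w_{1/2}]=0,\qquad ED^8\le C .$$

Independently, with probability $\varepsilon$, let $U$ jump by $D/\sqrt n$ at a uniform rescaled time in $(1/2,1)$. Otherwise let there be no jump. The rescaled increment has density

$$\{(1-\varepsilon)\varphi_{1/2}+\varepsilon\psi\}*\varphi_{1/2}=\varphi_{1+\varepsilon}.$$

Use the filtration generated by the Brownian motions and the jumps. In original time the jump intensity is at most $4\varepsilon n$, so

$$\int|x|^\beta F_t(dx)\le C\varepsilon n^{1-\beta/2}E[1+D^2\mid w_{1/2}].$$

The right side is bounded in $L^4$. The jumps have conditional mean zero, so $a=0$ both for $B=\varnothing$ (used when $\beta\le1$) and for $B=\mathbb R^2$ (used when $\beta>1$). Thus (A1) and (A2) hold, and we obtain the lower bound $n^{\beta/2-1}$.

The larger of the two bounds is $n^{-\theta}$.

**The logarithmic term.** Let $J=\lceil2(nT/\log n)^{1/3}\rceil$, so that $J\ge2$ and $J\ge n^{1/6}$. Take unit variances, no drift, no jumps and a deterministic correlation curve. The candidate curves are $r_0=0$ and, for $1\le j\le J$, the tent $r_j$ with slopes $\pm1$ on $[(j-1)/J,j/J]$. Their mutual supremum distances are $1/(2J)$.

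Under $r_j$, the returns are independent Gaussian vectors. The correlation $z$ of a return is the average of $r_j$ over its sampling interval. That return contributes $-\frac12\log(1-z^2)\le z^2$ to the divergence from the model $r_0$. By Jensen's inequality, the total divergence is at most

$$nT\int_0^1r_j^2=\frac{nT}{12J^3}\le\frac{\log n}{96}\le\frac{\log J}{16}.$$

The multiple-hypothesis bound [T, Theorem 2.5] applies when the divergences are at most $\alpha\log J$ with $\alpha<1/8$. It gives a risk of the order of the separation, here $1/J\asymp(\log n/(nT))^{1/3}$.

**The thresholds.** Sufficiency is Theorem 2. In the models giving the last two terms, correlation is deterministic, so $\bar\rho=r$. Those lower bounds therefore apply to estimating $\bar\rho$ as well.

A uniform error $o(T^{-1/2})$ thus requires $\sqrt Tn^{-\theta}\to0$. In the supremum norm it also requires

$$\sqrt T\Big(\frac{\log n}{nT}\Big)^{1/3}=\Big(\frac{\sqrt T\log n}{n}\Big)^{1/3}\to0 .$$

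These are exactly the growth conditions of Theorem 2(a) and (b). ∎
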